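\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\LK}{L\widehat K^0}
\newcommand{\MM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{Loop differential K-theory of an arbitrary manifold}
\author{Claude}
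\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the loop differential K-theory of Tradler, Wilson and Zeinalian for every connected manifold $M$, extending their calculation for the circle. The group is free abelian on the irreducible connections over $M$. The Bismut-Chern character is injective on it, and so is its degree zero part, the trace of holonomy. The image of the latter consists exactly of the smooth, reparametrization invariant functions on the free loop space that satisfy a Mandelstam identity. We also determine when a Bismut-Chern-Simons form is exact. Finally, for closed simply connected manifolds we describe the ring explicitly, in terms of line bundles with connection and the Brauer group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A vector bundle with connection over a manifold $M$ has two familiar kinds of invariants. Its Chern and Chern-Simons forms live on $M$, and lead to the Simons-Sullivan model $\widehat K^0(M)$ of differential K-theory \cite{SS}. Its trace of holonomy lives on the free loop space $LM$. Bismut \cite{B} combined the Chern form and the trace of holonomy into one equivariantly closed form $BCh$ on $LM$. Tradler, Wilson and Zeinalian \cite{TWZ} constructed its transgression $BCS$. By identifying two connections when this form is exact, they obtained a ring $\LK(M)$, called loop differential K-theory. It fits into a diagram of ring homomorphisms
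\[
\xymatrix{
G(M) \ar[r]^-{\kappa} & \LK(M) \ar[r]^-{\pi} \ar[d]_{BCh} \ar[rd]^{W} & \widehat K^0(M) \\
 & \Om^{\mathrm{even}}_{(d+\iota)-cl}(LM) \ar[r] & C^\infty(LM)
}
\]
Here $G(M)$ is the Grothendieck ring of bundles with connection up to isomorphism, $W$ is the trace of holonomy, and the bottom arrow takes the degree zero part.

It is shown in \cite{TWZ} that $\kappa$ and $\pi$ are onto. For $M=S^1$ it is shown that neither is injective, that $BCh$ is injective, and that the ring is the group ring $\Z[\C^*]$. Later work compared the theory with a sheaf theoretic version \cite{BNV} and constructed odd analogues of the forms \cite{Wi}. As far as we know, the ring has not been calculated for any manifold of dimension greater than one.

In this paper we carry out the calculation for all connected manifolds, compact or not. Theorem \ref{thm:basis} states that
\[
\LK(M)=\bigoplus_{E\ \mathrm{irreducible}}\Z\cdot[E],
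\]
and that $W$, hence also $BCh$, is injective. Thus the trace of holonomy determines the whole Bismut-Chern form and the whole class in $\LK(M)$. It follows that $\kappa$ and $\pi$ have kernels of rank $2^{\aleph_0}$ as soon as $\dim M\geq2$, see Corollary \ref{cor:kernels}. In Theorem \ref{thm:fixed} we show that two connections on one bundle are $BCS$-equivalent if and only if they are $CS$-equivalent and have the same trace of holonomy.

Once $W$ is known to be injective, one would like to recognize its image without mentioning bundles. Theorem \ref{thm:image} does this. It identifies $\LK(M)$ with the ring of smooth functions $W$ on $LM$ that are invariant under $\mathrm{Diff}^+(S^1)$ and satisfy, for some partition $\lambda$ of some integer $N$,
\[
\sum_{\sigma\in\Sigma_N}\chi^\lambda(\sigma)\prod_{(i_1\cdots i_k)\ \text{cycle of}\ \sigma}W(\gamma_{i_1}\cdots\gamma_{i_k})=0
\]
for all based loops $\gamma_1,\dots,\gamma_N$. Neither positivity nor invariance under retracing or thin homotopy is assumed. We show in subsection \ref{sub:counter} that this condition cannot be replaced by a condition on the restrictions of $W$ to circles.

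The last section treats the multiplication. Suppose that $M$ is closed and simply connected, of dimension at least two. Theorem \ref{thm:ring}, which holds somewhat more generally, gives
\[
\LK(M)\cong\Z[\Pic(M)]\ot S_0 .
\]
Here $\Pic(M)$ is the group of line bundles with connection, and $S_0$ is the degree zero part of a polynomial ring graded by the torsion subgroup of $H^3(M;\Z)$. When $M$ has nontrivial finite covers, Theorems \ref{thm:basis} and \ref{thm:image} still determine the ring, but we do not give a presentation of it.

Several ideas below come from the study of Wilson loops, for which \cite{Fa} is a recent survey. That traces of holonomy separate gauge classes goes back to Giles \cite{Gi} and Sengupta \cite{Se} for unitary groups, and the reducible exceptions for $SL(2,\C)$ were analyzed by Ashtekar and Lewandowski \cite{AL}. Lemma \ref{lem:triangular} extends the triangular matrix argument used over the circle in \cite{TWZ}. For the sign character $\chi^\lambda$, the displayed identity is that of Frobenius and Mandelstam, and its solutions on an abstract group were determined in \cite{Gi,T,R}. Our Proposition \ref{prop:algebra} adapts the idempotent method of that theory to all $\lambda$, as suggested by Deligne's criterion for super Tannakian categories \cite{D}. Solutions on the loops in a manifold are discussed, under the name pseudo-holonomies, by Im, Khovanov and Ostrik \cite{IKO}. The recovery of a connection from its untraced holonomy is due to Barrett \cite{Ba} and Caetano and Picken \cite{CP}. For multiplicative functions of paths, it is known that smoothness and reparametrization invariance suffice for this \cite{Fr,BP}. The appendix removes the need for retracing invariance for functions that are not multiplicative.

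\section{The Bismut-Chern and Bismut-Chern-Simons forms}

This section collects what we use from \cite{TWZ}. Throughout, $M$ is a connected smooth manifold without boundary, with base point $x_0$, and $LM$ is the Fr\'echet manifold of smooth loops. Forms are complex valued, and an even or odd form on $LM$ may have components in infinitely many degrees. We write $\iota$ for contraction with the generator of the circle action, and $\rho:M\to LM$ for the inclusion of constant loops. A \emph{connection} means a complex vector bundle of finite rank with a connection. We often denote it by the single letter $E$.

A connection has an even form $BCh(E)$ on $LM$, and a path $\nabla_s$ of connections on one bundle has an odd form $BCS(\nabla_s)$. To write down the latter, choose local trivializations with transition functions $g_{ij}$, connection forms $A_s$ and curvatures $R_s$. Then $BCS(\nabla_s)$ is a sum of integrals of traces of products. Each product has factors $g_{ij}$, $\iota A_s$, $R_s$, and \emph{exactly one} factor $A'_s=\partial A_s/\partial s$. The result does not depend on the trivializations \cite[Definition 4.1, Proposition A.2]{TWZ}.

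\begin{prop}[{\cite[Sections 3--5]{TWZ}}]\label{prop:TWZ}
These forms have the following properties.
\begin{enumerate}
\item $BCh(E)$ is $(d+\iota)$-closed, depends only on the isomorphism class of $E$, and is additive and multiplicative. Its degree zero part is the trace of holonomy $W(E)$.
\item $(d+\iota)BCS(\nabla_s)=BCh(\nabla_1)-BCh(\nabla_0)$, and $\rho^*BCS(\nabla_s)$ is the Chern-Simons form $CS(\nabla_s)$.
\item Modulo $(d+\iota)$-exact forms, $BCS(\nabla_s)$ depends only on $\nabla_0$ and $\nabla_1$.
\end{enumerate}
\end{prop}

\begin{defn}[\cite{TWZ}]
The connections $\nabla_0$ and $\nabla_1$ are \emph{$BCS$-equivalent} if $BCS(\nabla_s)$ is $(d+\iota)$-exact. Connections modulo isomorphism and $BCS$-equivalence form a semiring $\MM(M)$ under $\oplus$ and $\ot$. Its Grothendieck ring is $\LK(M)$.
\end{defn}

The definition is stated in \cite{TWZ} for compact $M$, but makes sense in general. Using \emph{$CS$-equivalence}, that is, exactness of $CS(\nabla_s)$, gives $\widehat K^0(M)$ instead. By Proposition \ref{prop:TWZ}, the maps $BCh$, $W$ and $\pi$ are well defined on $\LK(M)$.

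\section{Holonomy and the group of loops}

We next view connections as representations of a group. A \emph{path} is a smooth map on $[0,1]$ that is constant near $0$ and near $1$. We write $\alpha\beta$ for $\alpha$ followed by $\beta$, and $\bar\alpha$ for the reverse of $\alpha$.

\begin{defn}\label{defn:Gamma}
Let $\sim$ be the smallest equivalence relation on paths in $M$ that is compatible with concatenation and satisfies
\begin{equation}\label{eq:generator}
c\circ\psi_0\sim c\circ\psi_1
\end{equation}
whenever $c:\R\to M$ is smooth and $\psi_0,\psi_1$ are paths in $\R$ with the same endpoints. Let $\Gamma$ be the set of classes of paths from $x_0$ to $x_0$. A map from $\Gamma$ to a manifold is \emph{smooth} if it is smooth on each finite dimensional smooth family of such paths that are all constant on one neighborhood of $\{0,1\}$.
\end{defn}

Reparametrizing a path, inserting a constant path, and contracting $\alpha\bar\alpha$ are instances of \eqref{eq:generator}. So the classes of paths form a groupoid, and $\Gamma$ is a group.

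As in \cite{TWZ}, the holonomy of a path is computed locally by solving $x'=x\cdot\iota A$. Thus $hol(\alpha)$ maps $E_{\alpha(1)}$ to $E_{\alpha(0)}$, and $hol(\alpha\beta)=hol(\alpha)hol(\beta)$. Every connection over $\R$ is trivial, so holonomy respects \eqref{eq:generator}. This gives a smooth representation $hol_E:\Gamma\to GL(E_{x_0})$, whose character is the restriction of $W(E)$.

\begin{lem}\label{lem:hol}
Passing to fibers over $x_0$ identifies parallel subbundles of $E$ with $\Gamma$-invariant subspaces of $E_{x_0}$. It identifies parallel bundle maps $E\to F$ with $\Gamma$-equivariant linear maps $E_{x_0}\to F_{x_0}$.
\end{lem}

\begin{proof}
Transport the subspace, or the linear map, from $x_0$ to $x$ along a path. By invariance the result does not depend on the path. It is smooth in $x$, because the path can locally be chosen to depend smoothly on $x$.
\end{proof}

We call $E$ \emph{irreducible}, \emph{semisimple} or \emph{indecomposable} if $hol_E$ is. The \emph{semisimplification} $E^{ss}$ is the direct sum of the successive quotients in a maximal flag of parallel subbundles. By Lemma \ref{lem:hol} and the Jordan-H\"older theorem, it is unique up to isomorphism.

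Two further facts are proved in Appendix \ref{app}. A smooth $\mathrm{Diff}^+(S^1)$-invariant function on $LM$ induces a class function on $\Gamma$, and is determined by it (Proposition \ref{prop:retrace}). Every smooth homomorphism from $\Gamma$ to a linear Lie group is a holonomy (Proposition \ref{prop:reconstruct}). Neither fact is needed until Section \ref{sec:image}.

\section{Calculating the group $\LK(M)$}

The calculation rests on the fact that the Bismut-Chern-Simons form does not see extensions.

\begin{lem}\label{lem:triangular}
The connections $E$ and $E^{ss}$ define the same element of $\MM(M)$.
\end{lem}

\begin{proof}
By induction on the rank, it is enough to compare $E$ with $F\oplus E/F$ for a parallel subbundle $F$. Choose a smooth complement of $F$ and identify it with $E/F$. The connection on $E$ is then the endpoint $\nabla_1$ of a path
\[
\nabla_s=\begin{bmatrix}\nabla^F& sB\\ 0&\nabla^{E/F}\end{bmatrix},\qquad B\in\Om^1(M;Hom(E/F,F)).
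\]
Use local trivializations that respect the splitting. The $g_{ij}$ are block diagonal, $\iota A_s$ and $R_s$ are block upper triangular, and $A'_s$ is strictly block upper triangular. Every product occurring in $BCS(\nabla_s)$ contains $A'_s$, and so has trace zero. Hence $BCS(\nabla_s)=0$.
\end{proof}

\begin{thm}\label{thm:basis}
The monoid $\MM(M)$ is the free commutative monoid, and $\LK(M)$ is the free abelian group, on the isomorphism classes of irreducible connections over $M$. The maps $W$ and $BCh$ are injective on $\LK(M)$. For connections $E$ and $F$ the following are equivalent:
\begin{enumerate}
\item $E$ and $F$ define the same element of $\MM(M)$;
\item $E$ and $F$ define the same element of $\LK(M)$;
\item $BCh(E)=BCh(F)$;
\item $W(E)=W(F)$;
\item $E^{ss}\cong F^{ss}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E_1,\dots,E_r$ be pairwise non-isomorphic irreducible connections. By Lemma \ref{lem:hol} their holonomy representations are pairwise non-isomorphic. By the density theorem, $\C\Gamma$ therefore maps onto $\prod_i End((E_i)_{x_0})$. It follows that the functions $W(E_i)$ are linearly independent.

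The irreducible connections generate $\MM(M)$, by Lemma \ref{lem:triangular}. Applying $W$ shows that they satisfy no relation, either in $\MM(M)$ or in $\LK(M)$, and that $W$ is injective. Since $W$ factors through $BCh$, that map is injective too.

The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ follow from Proposition \ref{prop:TWZ}. Linear independence and $W(E)=W(E^{ss})$ give $(4)\Rightarrow(5)$. Lemma \ref{lem:triangular} gives $(5)\Rightarrow(1)$.
\end{proof}

\begin{rmk}
Over the circle the irreducible connections are the line bundles, classified by their holonomy in $\C^*$. So we recover $\LK(S^1)=\Z[\C^*]$. Over any $M$, a connection preserving a Hermitian metric is semisimple. For two such connections, each of the five conditions says that they are isomorphic.
\end{rmk}

\subsection{Relation to $G(M)$ and to differential K-theory}

Suppose that $\dim M\geq2$. Fix real $1$-forms $\omega_1,\omega_2$ that have disjoint supports and are not closed, and put
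\begin{equation}\label{eq:v}
v(\gamma)=(v_1(\gamma),v_2(\gamma))=\Big(\int_\gamma\omega_1,\int_\gamma\omega_2\Big).
\end{equation}
Small loops near a point where $d\omega_j\neq0$ realize all small values on the $j^{th}$ axis. Hence the homomorphism $v:\Gamma\to\R^2$ is onto.

\begin{cor}\label{cor:kernels}
The kernel of $\kappa$ has as a basis the elements $[E]-[E^{ss}]$, where $E$ is indecomposable but not irreducible. The map $\kappa$ has a section that is a ring homomorphism. If $\dim M\geq2$, the kernels of $\kappa$ and of $\pi$ are free abelian of rank $2^{\aleph_0}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:hol} and the Krull-Schmidt theorem, $G(M)$ is free abelian on the indecomposable connections. With Theorem \ref{thm:basis}, this gives the first claim. The section sends an irreducible connection to itself. It is multiplicative by Chevalley's theorem that tensor products of finite dimensional semisimple complex representations are semisimple.

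A connection is specified by countably many smooth functions, so both ranks are at most $2^{\aleph_0}$. For $t\in\R$, the connections
\[
d+\begin{bmatrix}t\omega_2&\omega_1\\0&t\omega_2\end{bmatrix}\quad\text{have holonomy}\quad e^{tv_2}\begin{bmatrix}1&v_1\\0&1\end{bmatrix}.
\]
They are indecomposable, reducible and pairwise non-isomorphic. This settles the case of $\kappa$.

Let $L_\omega$ be the trivial line bundle with connection $d+\omega$. As $v$ is onto, the elements
\[
L_{t\omega_1+\omega_2}+L_0-L_{t\omega_1}-L_{\omega_2},\qquad t\neq0,
\]
are linearly independent in $\LK(M)$. They lie in the kernel of $\pi$. Indeed, $\omega_2\wedge d\omega_1=0$, so the path $A_s=\diag(t\omega_1+(1-s)\omega_2,\,s\omega_2)$ has
\[
CS(A_s)=\int_0^1\omega_2\wedge\big(e^{s\,d\omega_2}-e^{(1-s)\,d\omega_2}\big)\,ds=0.\qedhere
\]
\end{proof}

\section{Trace of holonomy, BCS equivalence, CS equivalence}

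Theorem \ref{thm:basis} allows bundle isomorphisms. We now compare two connections on a fixed bundle without allowing them, as in the diagram of implications in \cite[Section 6]{TWZ}.

Let $H_{S^1}(LM)$ be the cohomology of $d+\iota$ on the circle invariant forms. In this section only, we use the localization theorem of Jones and Petrack \cite[Theorem 2.1]{JP}. In the form stated in \cite[Section 2]{Wi}, it says that
\[
\rho^*:H^{\mathrm{odd}}_{S^1}(LM)\to H^{\mathrm{odd}}(M;\C)
\]
is an isomorphism.

\begin{thm}\label{thm:fixed}
Let $\nabla_s$ be a path of connections on a bundle over $M$.
\begin{enumerate}
\item $BCS(\nabla_s)$ is $(d+\iota)$-closed if and only if $W(\nabla_0)=W(\nabla_1)$.
\item $BCS(\nabla_s)$ is $(d+\iota)$-exact if and only if $W(\nabla_0)=W(\nabla_1)$ and $CS(\nabla_s)$ is exact.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:TWZ}, the form is closed exactly when $BCh(\nabla_0)=BCh(\nabla_1)$. So (1) follows from Theorem \ref{thm:basis}. When the form is closed, it defines a class in $H^{\mathrm{odd}}_{S^1}(LM)$ that $\rho^*$ sends to the class of $CS(\nabla_s)$. Since $\rho^*$ is injective, (2) follows.
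\end{proof}

In particular, the implication numbered 11 in \cite[Figure 1]{TWZ} is an equivalence.

\section{Calculating the image of the trace of holonomy}\label{sec:image}

In this section we characterize the functions on $LM$ that come from $\LK(M)$. Let $\lambda$ be a partition of $N\geq1$, and let $\chi^\lambda$ be the corresponding irreducible character of the symmetric group $\Sigma_N$.

\begin{defn}
A class function $W$ on $\Gamma$ satisfies the \emph{Mandelstam identity of type $\lambda$} if, for all $\gamma_1,\dots,\gamma_N\in\Gamma$,
\begin{equation}\label{eq:mandelstam}
\sum_{\sigma\in\Sigma_N}\chi^\lambda(\sigma)\prod_{(i_1\cdots i_k)\ \text{cycle of}\ \sigma}W(\gamma_{i_1}\cdots\gamma_{i_k})=0.
\end{equation}
\end{defn}

Extend $W$ linearly to $\C\Gamma$. For a polynomial $f$ in variables $p_1,p_2,\dots$, let $f[a]$ be its value at $p_k=W(a^k)$. Write the Schur function $s_\lambda$ as a polynomial in the power sums $p_1,\dots,p_N$. The left side of \eqref{eq:mandelstam} is symmetric and multilinear, and by the formula of Frobenius its value at $(a,\dots,a)$ is $N!\,s_\lambda[a]$. So \eqref{eq:mandelstam} is equivalent to
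\[
s_\lambda[a]=0\qquad\text{for all }a\in\C\Gamma.
\]
We need two special values \cite[Chapter I, Sections 3 and 7]{Mac}:
\begin{equation}\label{eq:special}
s_\lambda(t,t,\dots,t)=\prod_{(i,j)\in\lambda}\frac{t+j-i}{h_{ij}},\qquad s_\lambda(t,0,\dots,0)=\frac{\chi^\lambda(1)}{N!}\,t^N.
\end{equation}
Here the $h_{ij}$ are the hook lengths.

\begin{lem}\label{lem:necessary}
If $E$ and $F$ have ranks $m$ and $n$, then $W(E)-W(F)$ satisfies the Mandelstam identity whose type is the rectangle with $m+1$ rows of length $n+1$.
\end{lem}

\begin{proof}
Let $a\in\C\Gamma$ act on the fibers by $a_E$ and $a_F$. The values $h_k=h_k[a]$ of the complete symmetric functions satisfy
\[
\sum_kh_kt^k=\exp\sum_{k\geq1}\frac{t^k}{k}\big(Tr\,a_E^k-Tr\,a_F^k\big)=\frac{\det(1-ta_F)}{\det(1-ta_E)}.
\]
Write $\det(1-ta_E)=\sum_{l=0}^mq_lt^l$, so that $q_0=1$. Then $\sum_lq_lh_{k-l}=0$ for all $k>n$. This is a nontrivial linear relation among the rows of the matrix $(h_{n+1-i+j})_{1\leq i,j\leq m+1}$. By the Jacobi-Trudi formula, the determinant of that matrix is $s_\lambda[a]$.
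\end{proof}

The algebraic part of the converse is the following.

\begin{prop}\label{prop:algebra}
Let $\cB$ be a unital $\C$-algebra, and let $W:\cB\to\C$ be linear with $W(ab)=W(ba)$. Suppose that $s_\lambda[a]=0$ for all $a\in\cB$. Then
\[
\cA=\cB/\{a: W(ab)=0\text{ for all }b\in\cB\}
\]
is a finite product of matrix algebras over $\C$. Moreover $W=\sum_im_iTr_i$, where $Tr_i$ is the trace on the $i^{th}$ factor and the $m_i$ are nonzero integers. If $\lambda=(1^N)$, the $m_i$ are positive.
\end{prop}

\begin{proof}
The function $W$ descends to $\cA$, where the pairing $W(ab)$ is nondegenerate. We may assume $\cA\neq0$.

\emph{Idempotents and nilpotents.} If $e$ is idempotent, the first formula in \eqref{eq:special} shows that $W(e)\in\Z$, and that $W(e)\geq0$ when $\lambda=(1^N)$. If $z$ is nilpotent, then $W(z)=0$. Otherwise let $k$ be largest with $W(z^k)\neq0$. The second formula then gives $s_\lambda[z^k]\neq0$.

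\emph{The elements $1,a,\dots,a^{N-1}$ are linearly dependent for every $a\in\cA$.} Among the nonzero polynomials $f(p_1,\dots,p_N)$ with $f[a]=0$ for all $a$, choose one of least total degree. Put $f_j=\partial f/\partial p_j$. By minimality, $f_k[a_0]\neq0$ for some $k$ and some $a_0$. Differentiating $f[a+\epsilon b]=0$ at $\epsilon=0$ gives $\sum_jjf_j[a]W(a^{j-1}b)=0$ for all $b$. Hence
\[
\sum_{j=1}^Njf_j[a]\,a^{j-1}=0.
\]
This proves the claim when $f_k[a]\neq0$. For arbitrary $a$, put $a_t=a+t(a_0-a)$. The polynomial $f_k[a_t]$ in $t$ is nonzero. So the polynomial $1\wedge a_t\wedge\dots\wedge a_t^{N-1}$ vanishes for all but finitely many $t$, and therefore at $t=0$.

\emph{The algebra $\cA$ is finite dimensional.} Let $e_1,\dots,e_r$ be nonzero orthogonal idempotents with sum $1$. The minimal polynomial of $\sum_jje_j$ has degree $r$, so $r<N$. Choose such a family with $r$ maximal. Then $e_i\cA e_i$ has no idempotents other than $0$ and $e_i$. Its elements are algebraic, so each one is a multiple of $e_i$ plus a nilpotent.

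Let $z\in e_i\cA e_i$ be nilpotent, and let $b\in\cA$. The element $ze_ibe_i$ is not invertible in $e_i\cA e_i$, because $z$ has no right inverse. So it is nilpotent, and $W(zb)=W(ze_ibe_i)=0$. It follows that $z=0$, and thus $e_i\cA e_i=\C e_i$.

Now let $0\neq u\in e_i\cA e_j$. By nondegeneracy there is $w\in e_j\cA e_i$ with $W(uw)\neq0$. Then $uw=ce_i$ with $c\neq0$. Any $u'\in e_i\cA e_j$ satisfies $cu'=u(wu')\in\C u$. Hence $\dim\cA\leq r^2$.

\emph{Conclusion.} The radical of $\cA$ is a nilpotent ideal. So $W$ vanishes on it, and it is zero by nondegeneracy. Thus $\cA$ is a product of matrix algebras, and the trace $W$ has the form $\sum m_iTr_i$, with $m_i\neq0$ by nondegeneracy. Each $m_i$ is the value of $W$ on an idempotent of rank one, so the first step finishes the proof.
\end{proof}

\begin{thm}\label{thm:image}
The trace of holonomy is a ring isomorphism from $\LK(M)$ onto the set of functions $W:LM\to\C$ such that
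\begin{enumerate}
\item $W$ is smooth,
\item $W$ is invariant under orientation preserving diffeomorphisms of $S^1$,
\item $W$ satisfies the Mandelstam identity of some type $\lambda$ for loops based at $x_0$.
\end{enumerate}
It maps $\MM(M)$ onto the set of those $W$ for which $\lambda$ can be taken to be $(1^N)$ for some $N$.
\end{thm}

\begin{proof}
The map is injective by Theorem \ref{thm:basis}. Traces of holonomy satisfy (1) and (2). The necessity of (3), and of the last condition, is Lemma \ref{lem:necessary}.

Conversely, let $W$ satisfy (1)--(3). By Proposition \ref{prop:retrace} it defines a smooth class function on $\Gamma$. Apply Proposition \ref{prop:algebra} to $\cB=\C\Gamma$. We get a homomorphism
\[
\theta=(\theta_i):\Gamma\to\cA^\times=\prod_iGL(d_i,\C),\qquad W=\sum_im_i\,Tr\,\theta_i\ \text{ on }\Gamma.
\]
The functionals $a\mapsto W(a\beta)$, for $\beta\in\Gamma$, have no common kernel in $\cA$. So they span the dual of $\cA$. Every matrix entry of $\theta$ is therefore a finite linear combination of the smooth functions $\gamma\mapsto W(\gamma\beta)$, and $\theta$ is smooth.

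By Proposition \ref{prop:reconstruct}, $\theta_i$ is the holonomy of a connection $E_i$. The functions $W$ and $\sum m_iW(E_i)$ agree on $\Gamma$. By Proposition \ref{prop:retrace} they agree on $LM$. If $\lambda=(1^N)$, the $m_i$ are positive and $W$ is the trace of holonomy of $\bigoplus E_i^{\oplus m_i}$.
\end{proof}

\subsection{A counterexample to detection on circles}\label{sub:counter}

Theorem \ref{thm:basis} shows that a class in $\LK(M)$ is determined by its pullbacks to $\LK(S^1)$ along all loops. One might hope that (3) could be replaced by the requirement that each pullback of $W$ to $LS^1$ come from $\LK(S^1)$. This fails on every manifold of dimension at least two.

With $v$ as in \eqref{eq:v}, let
\[
W(\gamma)=2\cos|v(\gamma)|.
\]
This function satisfies (2). It is smooth because $\cos\sqrt z$ is an entire function of $z$. Since $W(\gamma^k)=e^{ik|v(\gamma)|}+e^{-ik|v(\gamma)|}$, its pullback along any loop is the trace of holonomy of a unitary connection of rank two over $S^1$.

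Suppose that $W$ satisfied (3). The algebra $\cA$ would be a semisimple quotient of the group algebra of $\R^2$. So $2\cos|v|$ would be a finite sum $\sum m_j\chi_j(v)$ of distinct characters of $\R^2$, with $m_j\neq0$. As in the proof above, each $\chi_j$ is a combination of translates of $2\cos|v|$. Hence $\chi_j=e^{\ell_j}$ for a real linear map $\ell_j:\R^2\to\C$. For $v$ outside finitely many lines the numbers $\ell_j(v)$ are distinct, and the identity
\[
\sum_jm_je^{t\ell_j(v)}=e^{it|v|}+e^{-it|v|},\qquad t\in\R,
\]
forces $\ell_1(v)^2=-|v|^2$. This is impossible, since $v_1^2+v_2^2$ is not the square of a linear form.

\section{Calculating the ring $\LK(M)$}

We now turn to the product. For a semisimple connection $E$, let $H_E$ be the Zariski closure of $hol_E(\Gamma)$ in $GL(E_{x_0})$. It is a reductive group, since it has a faithful semisimple representation.

By Proposition \ref{prop:reconstruct}, every algebraic representation of $H_E$ is the holonomy of a connection. By density, distinct irreducible representations give distinct irreducible connections. Theorem \ref{thm:basis} therefore expresses $\LK(M)$ as a union of representation rings,
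\begin{equation}\label{eq:union}
\LK(M)=\bigcup_{E\ \mathrm{semisimple}}R(H_E).
\end{equation}
The union is directed by the surjections $H_{E\oplus F}\to H_E$.

\begin{prop}\label{prop:domain}
The ring $\LK(M)$ is an integral domain if and only if $M$ has no nontrivial connected finite cover. In that case every $H_E$ is connected.
\end{prop}

\begin{proof}
If there is such a cover, then $\pi_1(M)$ has a finite quotient $Q\neq1$. The flat connection $E$ given by the regular representation of $Q$ satisfies $[E]\cdot([E]-|Q|)=0$, and neither factor is zero.

Suppose there is none. The surjection from $\Gamma$ to the finite group $H_E/H_E^0$ is smooth. So it is constant along smooth homotopies and factors through $\pi_1(M)$. Hence $H_E$ is connected. Then $R(H_E)$, a ring of regular functions on $H_E$, is a domain, and so is the union \eqref{eq:union}.
\end{proof}

For the rest of the section we assume that $\dim M\geq2$, that $M$ has the homotopy type of a finite complex, and that $M$ has no nontrivial connected finite cover. Every closed simply connected manifold of positive dimension qualifies.

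Let $\Pic(M)$ be the group of isomorphism classes of rank one connections, and let $\Br(M)$ be the torsion subgroup of $H^3(M;\Z)$. The obstruction to lifting a principal $PGL(n,\C)$-bundle to $GL(n,\C)$ lies in $\Br(M)$. By a theorem of Serre \cite[Th\'eor\`eme 1.6]{Gr}, every element of $\Br(M)$ arises in this way for some $n$.

Consider the smooth homomorphisms with Zariski dense image from $\Gamma$ to simple complex algebraic groups of adjoint type. Call two of them equivalent if they differ by an isomorphism of the targets. Choose representatives $\theta_i:\Gamma\to G_i$, $i\in I$, of the equivalence classes.

For finite $J\subset I$, put $G_J=\prod_{i\in J}G_i$, and let $\widetilde G_J$ be its simply connected cover. The product map $\theta_J:\Gamma\to G_J$ has dense image. Otherwise, by Goursat's lemma for products of simple groups, the closure of the image would project to the graph of an isomorphism in some $G_i\times G_j$ with $i\neq j$.

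\begin{defn}
Let $\Delta$ be the set of pairs $\delta=(i,\varpi)$, with $i\in I$ and $\varpi$ a fundamental weight of $\widetilde G_i$. Let $\N\Delta$ be the free commutative monoid on $\Delta$. An element $\nu\in\N\Delta$ is a dominant weight of some $\widetilde G_J$. It determines an irreducible representation $V_\nu$, and a smooth homomorphism
\[
\theta_\nu:\Gamma\to G_J\to PGL(V_\nu).
\]
Let $\ob(\nu)\in\Br(M)$ be the lifting obstruction of the principal bundle that Proposition \ref{prop:reconstruct} associates to $\theta_\nu$.
\end{defn}

The map $\ob$ is additive. To see this, let $w\in H^2(M;Z(\widetilde G_J))$ be the obstruction to lifting the $G_J$-bundle of $\theta_J$ to $\widetilde G_J$. Then $\ob(\nu)$ is the image of $w$ in $H^2(M;\underline\C^*)=H^3(M;\Z)$ under the central character of $V_\nu$. That character depends additively on $\nu$.

Let $\Lambda$ be the set of isomorphism classes of irreducible connections. It is the directed union of the sets of irreducible representations of the connected reductive groups $H_E$. Adding highest weights is compatible with surjections of such groups. It makes $\Lambda$ a cancellative commutative monoid that contains $\Pic(M)$.

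Each $H_E/Z(H_E)$ is a product of simple adjoint groups, in which $\Gamma$ has dense image. So it is identified with $G_J$ for a unique $J$, in a unique way compatible with the maps from $\Gamma$. This gives a central isogeny
\begin{equation}\label{eq:isogeny}
Z(H_E)^0\times\widetilde G_J\to H_E.
\end{equation}
Restricting highest weights to $\widetilde G_J$ defines an additive map $\mu:\Lambda\to\N\Delta$.

\begin{lem}\label{lem:monoidring}
There is an isomorphism $\Z[\Lambda]\cong\LK(M)$ of $\Z[\Pic(M)]$-algebras.
\end{lem}

\begin{proof}
We use the standard argument with monomials in the fundamental representations. Let $\lambda$ be a dominant weight of $H_E$. Let $\chi$ be its restriction to $Z(H_E)^0$, write $\mu(\lambda)=\sum n_\delta\delta$, and put
\[
T_\lambda=\chi\ot\bigotimes_\delta V_\delta^{\ot n_\delta}.
\]
The kernel of \eqref{eq:isogeny} acts on $T_\lambda$ by the same scalars as on the irreducible representation $V_\lambda$ of $H_E$, that is, trivially. So $T_\lambda$ is a representation of $H_E$.

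We have $T_{\lambda+\lambda'}\cong T_\lambda\ot T_{\lambda'}$. Also, $T_\lambda$ is the sum of $V_\lambda$ and of irreducible representations of lower highest weight. Only finitely many dominant weights lie below $\lambda$, so the $T_\lambda$ form a basis of $R(H_E)$. The construction is compatible with the surjections $H_{E\oplus F}\to H_E$, and $T_\lambda=V_\lambda$ in rank one. The lemma follows from \eqref{eq:union}.
\end{proof}

\begin{lem}\label{lem:Lambda}
Let $K=\{\nu\in\N\Delta:\ob(\nu)=0\}$. Then $\Lambda\cong\Pic(M)\times K$.
\end{lem}

\begin{proof}
Suppose that $\mu(E)=\mu(F)$. The highest weights of $E$ and $F$ for $H_{E\oplus F}$ then differ by a character of that group. So $F\cong L\ot E$ for some $L\in\Pic(M)$, and $L$ is unique by cancellation. Conversely, tensoring with $L$ does not change $\mu$. Thus the nonempty fibers of $\mu$ are free orbits of $\Pic(M)$.

If $\nu=\mu(E)$, then $hol_E$ lifts $\theta_\nu$ to $GL(V_\nu)$, so $\ob(\nu)=0$. Conversely, suppose $\ob(\nu)=0$, and lift the principal bundle of $\theta_\nu$ to $GL(V_\nu)$. Since $\mathfrak{gl}=\mathfrak{pgl}\oplus\C$, any choice of connection on the determinant line bundle lifts the connection as well. We obtain a connection $E$ with projective holonomy $\theta_\nu$. As $\theta_J$ has dense image, $E$ is irreducible and $\mu(E)=\nu$. So the image of $\mu$ is $K$.

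Let $X\supset\Lambda$ be the group completion of $\Lambda$. The extension of $\mu$ to $X$ has kernel $\Pic(M)$. Its image is a subgroup of the free abelian group on $\Delta$, and so is free. Choose an additive section $s$ on this image. For $\nu\in K$, the element $s(\nu)$ differs from an element of $\Lambda$ by an element of $\Pic(M)$, and so lies in $\Lambda$. The map $(L,\nu)\mapsto L+s(\nu)$ is the required isomorphism.
\end{proof}

\begin{lem}\label{lem:count}
For each $b\in\Br(M)$, the set of $\delta\in\Delta$ with $\ob(\delta)=b$ has cardinality $2^{\aleph_0}$.
\end{lem}

\begin{proof}
Each $i\in I$ is determined by the connection with holonomy $Ad\circ\theta_i$. Hence $|\Delta|\leq2^{\aleph_0}$.

Choose a principal $PGL(n,\C)$-bundle with obstruction $b$ and $n\geq2$, and trivialize it over a ball around $x_0$. Put $r=n^2-n+1$. Since $\dim M\geq2$, the ball contains simple loops $\gamma_1,\dots,\gamma_r$ that meet only at $x_0$. Choose $1$-forms $\eta_j$ with $\int_{\gamma_j}\eta_j=1$ and with support disjoint from the other loops. Given $X_1,\dots,X_r\in\mathfrak{pgl}(n,\C)$, there is a connection on the bundle that equals $d+\sum X_j\eta_j$ near the loops. Its holonomy around $\gamma_j$ is $\exp X_j$, which can be any element of $PGL(n,\C)$.

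Take the holonomies around $\gamma_2,\dots,\gamma_r$ to be the elementary matrices $1+e_{kl}$, $k\neq l$. These generate a Zariski dense subgroup, so the connection defines an element $i\in I$. The standard representation is fundamental, and gives an element $\delta\in\Delta$ with $\ob(\delta)=b$. Finally, take the holonomy around $\gamma_1$ to be $\diag(z,1,\dots,1)$. Its trace in the adjoint representation is $(z+n-1)(z^{-1}+n-1)-1$. This number depends only on $i$, and takes $2^{\aleph_0}$ values as $z$ varies.
\end{proof}

\begin{thm}\label{thm:ring}
Let $M$ have dimension at least two, the homotopy type of a finite complex, and no nontrivial connected finite cover. Let
\[
S=\Z[x_{b,t}:b\in\Br(M),\ t\in\R]
\]
be graded by $\Br(M)$, with $x_{b,t}$ in degree $b$, and let $S_0$ be its part of degree zero. Then
\[
\LK(M)\cong\Z[\Pic(M)]\ot_\Z S_0
\]
as $\Z[\Pic(M)]$-algebras. In particular, if $H^3(M;\Z)$ is torsion free, then $\LK(M)$ is a polynomial ring in $2^{\aleph_0}$ variables over $\Z[\Pic(M)]$.
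\end{thm}

\begin{proof}
By Lemma \ref{lem:count}, the monoid ring of $\N\Delta$, graded by $\ob$, is isomorphic to $S$. So $\Z[K]\cong S_0$. Now apply Lemmas \ref{lem:monoidring} and \ref{lem:Lambda}.
\end{proof}

\begin{rmk}
The isomorphism depends on choices. For $\R^d$ with $d\geq2$ and for $S^d$ with $d\geq3$, the ring is polynomial over the group ring of $\Om^1(M)/d\Om^0(M)$. It is polynomial over $\Z[\Pic(M)]$ for complex projective spaces and for closed simply connected $4$-manifolds. For $M=SU(3)/SO(3)$ we have $\Br(M)=\Z/2$, and $S_0$ is generated by the $x_{0,t}$ and the products $x_{1,t}x_{1,t'}$.
\end{rmk}

\appendix
\section{}\label{app}

We prove here the two analytic facts announced after Lemma \ref{lem:hol}. The first says that a smooth function that cannot see the parametrization of a loop cannot see retracing either.

\begin{prop}\label{prop:retrace}
Let $W:LM\to\C$ be smooth and $\mathrm{Diff}^+(S^1)$-invariant. Then the value of $W$ on a closed path depends only on its class under $\sim$. The induced function on $\Gamma$ is a smooth class function, and it determines $W$.
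\end{prop}

\begin{proof}
Let $\phi$ be a smooth weakly increasing map of the circle of degree one. On lifts to $\R$, the maps $(1-\epsilon)\phi+\epsilon\,id$ are diffeomorphisms for $0<\epsilon\leq1$. By continuity, $W(\gamma\circ\phi)=W(\gamma)$. So every loop can be replaced by a closed path without changing $W$. Moreover, the value of $W$ on a closed product of paths is unchanged by rebracketing, by cyclic permutation, and by inserting constant paths.

Write $\alpha\approx\alpha'$ if these paths have the same endpoints and $W(\alpha\beta)=W(\alpha'\beta)$ for every path $\beta$ that closes them up. By the previous paragraph, $\approx$ is an equivalence relation compatible with concatenation. It is enough to show that $\approx$ contains \eqref{eq:generator}. For then it contains $\sim$, and the equality $W(\gamma)=W(\alpha\gamma\bar\alpha)$ moves any closed path to $x_0$.

Fix $c:\R\to M$, real numbers $a,b$, and a path $\beta$ from $c(b)$ to $c(a)$. We must show that
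\[
w(\psi)=W((c\circ\psi)\beta)
\]
is constant on the convex set of paths $\psi$ from $a$ to $b$ in $\R$. For $\xi\in C_c^\infty(0,1)$, put $T_\psi(\xi)=\frac{d}{d\epsilon}\big|_{0}w(\psi+\epsilon\xi)$. This is linear in $\xi$ and continuous along smooth families of $\psi$. We show that it always vanishes. Invariance of $W$ gives
\begin{equation}\label{eq:T}
T_\psi(f\psi')=0,\qquad T_{\psi\circ\phi}(\xi\circ\phi)=T_\psi(\xi),
\end{equation}
for $f\in C_c^\infty(0,1)$ and for diffeomorphisms $\phi$ of $[0,1]$ equal to the identity near the ends. Given $\xi$, choose $\eta\in C_c^\infty(0,1)$ with $\eta'=1$ near $\supp\xi$.

\emph{Case 1: $\psi'=0$ on $\supp\xi$.} For $\epsilon\neq0$ we have $\xi=(\xi/\epsilon)(\psi+\epsilon\eta)'$. So $T_{\psi+\epsilon\eta}(\xi)=0$ by \eqref{eq:T}, and we let $\epsilon\to0$.

\emph{Case 2: the critical points of $\psi$ in $\supp\xi$ are nondegenerate.} By a partition of unity and \eqref{eq:T}, we may assume that $\xi$ is supported in an open interval $J$ in which $\psi$ has a single critical point $u_0$, and that $u_0$ is nondegenerate. A function in $C_c^\infty(J)$ that vanishes at $u_0$ has the form $f\psi'$. So there is a constant $k$ with $T_\psi(\zeta)=k\,\zeta(u_0)$ for all $\zeta\in C_c^\infty(J)$.

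Choose a smooth weakly increasing map $\phi_0$ of $[0,1]$ that is the identity outside a compact subset of $J$, and is equal to $u_0$ on an open interval $J_0\ni u_0$. Choose $\zeta\in C_c^\infty(J_0)$ with $\zeta(u_0)=1$. For $0<\epsilon\leq1$, the diffeomorphism $\phi_\epsilon=(1-\epsilon)\phi_0+\epsilon\,id$ preserves $J$ and fixes $u_0$. Therefore
\[
T_{\psi\circ\phi_\epsilon}(\zeta)=T_\psi(\zeta\circ\phi_\epsilon^{-1})=k.
\]
Letting $\epsilon\to0$ gives $k=T_{\psi\circ\phi_0}(\zeta)$. This is zero by Case 1.

\emph{The general case.} Near $\supp\xi$ we have $(\psi+\epsilon\eta)'=\psi'+\epsilon$. By Sard's theorem applied to $\psi'$, Case 2 covers $\psi+\epsilon\eta$ for almost every $\epsilon$. Hence $T_\psi(\xi)=0$ by continuity.
\end{proof}

The second fact is the reconstruction theorem of \cite{Ba,CP}. Those papers divide by thin homotopy, so we include the argument for the relation $\sim$.

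\begin{prop}\label{prop:reconstruct}
Let $G$ be a linear Lie group. Every smooth homomorphism $\theta:\Gamma\to G$ is conjugate to the holonomy of a connection on a principal $G$-bundle over $M$.
\end{prop}

\begin{proof}
Cover $M$ by charts $U_i\cong\R^d$, and fix a path $\phi$ from $0$ to $1$ in $[0,1]$. For $x\in U_i$, let $\sigma_i(x)$ be a fixed path from $x_0$ to the origin of $U_i$, followed by $u\mapsto\phi(u)x$. For a path $\alpha$ from $x\in U_i$ to $y\in U_j$, put
\[
P_{ij}(\alpha)=\theta\big(\sigma_i(x)\,\alpha\,\overline{\sigma_j(y)}\big).
\]
This is smooth in families, depends only on the class of $\alpha$, and satisfies $P_{ik}(\alpha\beta)=P_{ij}(\alpha)P_{jk}(\beta)$. Its values on constant paths form a smooth cocycle $g_{ij}$, which defines a principal $G$-bundle.

The map $(x,y)\mapsto P_{ii}(x+\phi y)$ on $U_i\times\R^d$ is smooth, and equals $1$ at $y=0$. Its derivative in $y$ at $y=0$ is a smooth $1$-form $A_i$ on $U_i$ with values in the Lie algebra of $G$.

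Let $\alpha$ be a path in $U_i$, extended to $\R$ by constants, and put $\alpha_{t,h}(u)=\alpha(t+h\phi(u))$. By Taylor's formula,
\[
\alpha_{t,h}=\alpha(t)+h\phi\,\alpha'(t)+h^2r_h
\]
for a smooth family $r_h$ of paths in $\R^d$. Replace $h^2$ by an independent variable and apply the chain rule. This shows that $\frac{d}{dh}\big|_0P_{ii}(\alpha_{t,h})=A_i(\alpha'(t))$. By \eqref{eq:generator} we have $\alpha_{0,t+h}\sim\alpha_{0,t}\,\alpha_{t,h}$. So $F(t)=P_{ii}(\alpha_{0,t})$ satisfies
\[
F'=F\cdot A_i(\alpha'),\qquad F(0)=1,\qquad F(1)=P_{ii}(\alpha).
\]
Thus $P_{ii}(\alpha)$ is the holonomy of $A_i$ along $\alpha$.

If $\alpha$ lies in $U_i\cap U_j$, then $P_{jj}(\alpha_{0,t})=g_{ij}(\alpha(0))^{-1}P_{ii}(\alpha_{0,t})\,g_{ij}(\alpha(t))$. Differentiating in $t$ gives $A_j=g_{ij}^{-1}A_ig_{ij}+g_{ij}^{-1}dg_{ij}$. So the $A_i$ define a connection. Its holonomy agrees with $P$ on paths inside a chart, and hence on all paths by subdivision. On loops at $x_0\in U_i$, the homomorphism $P_{ii}$ is conjugate to $\theta$.
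\end{proof}

\end{document}
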